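\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Allee effect, free boundary and protection zone]
{A short proof of the trichotomy for a reaction-diffusion model with strong Allee effect, free boundary and protection zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Lei classified the long-time behavior of a free boundary problem whose reaction is monostable in a protection zone and bistable outside it. We give a short proof of their theorem. One weighted mass identity replaces all upper and lower solutions for the Stefan condition, and convergence is proved directly from the zero number property. At one critical length of the zone the original statement needs a correction: an example shows that the density may then tend to zero while the front goes to infinity.
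\end{abstract}

\maketitle

\section{Introduction}

A population subject to a strong Allee effect declines when it is sparse. A protection zone is a part of the habitat where this handicap is removed, and one asks how large the zone must be to save the species.

Du, Peng and Sun \cite{DPS} studied this question on the line, building on the convergence theory of Du and Matano \cite{DM}. Du and Lin \cite{DuLin} described the edge of an expanding population by a Stefan condition, and Du and Lou \cite{DuLou} classified the resulting dynamics in a homogeneous habitat. Related models with protection zones appear in \cite{JPW,SH}. Sun and Lei \cite{SL} combined the two features in the problem
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=u_{xx}+f(u), & t>0,\ 0<x<L,\\
u_t=u_{xx}+g(u), & t>0,\ L<x<h(t),\\
u,\ u_x \mbox{ are continuous at } x=L, & t>0,\\
u_x(t,0)=u(t,h(t))=0, & t>0,\\
h'(t)=-\mu u_x(t,h(t)), & t>0,\\
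h(0)=h_0>L,\quad u(0,x)=u_0(x), & 0\le x\le h_0.
\end{array}
\right.\tag{$P$}
\end{equation}
Here $\mu,L>0$, and $u_0$ lies in
\[
\mathscr X(h_0):=\{\phi\in C^2([0,h_0]):\ \phi'(0)=\phi(h_0)=0,\ \phi>0\mbox{ in }(0,h_0)\}.
\]
We keep their hypotheses on the reaction terms:
\begin{itemize}
\item[\bf(H)] $f$ and $g$ are globally Lipschitz on $[0,\infty)$ and vanish at $0$ and $1$;

$f'(0)>0>f'(1)$, and $(1-s)f(s)>0$ for $0<s\ne1$;

$g'(0)<0$, $g'(1)<0$, and for some $\theta\in(0,1)$, $g$ is positive in $(\theta,1)$ and negative in $(0,\theta)\cup(1,\infty)$;

$\int_0^1g>0$, and $g<f$ in $(0,1)$.
\end{itemize}

Problem \eqref{p} has a unique global solution \cite[Section 2]{SL}. It satisfies $h\in C^1([0,\infty))$, $u$ and $u_x$ are continuous for $t\ge0$, $0\le x\le h(t)$, and $u$ is $C^{1,2}$ there for $t>0$, $x\ne L$. Our subject is the behavior of this solution, and we take nothing else from \cite{SL}. The maximum principle and the Hopf lemma give $u>0$ in $[0,h(t))$ and $h'>0$ for $t>0$. Write $h_\infty:=\lim_{t\to\infty}h(t)$.

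Let $G(s):=\int_0^sg$, and let $\theta^*$ be the zero of $G$ in $(\theta,1)$. The solution $V$ of $V''+g(V)=0$, $V(0)=\theta^*$, $V'(0)=0$ is even and decreases to $0$ on $[0,\infty)$. A \emph{ground state} is a positive function $U\in C^1([0,\infty))$ such that, for some $z\in\R$,
\[
U'(0)=0,\qquad U''+f(U)=0\ \mbox{ in }(0,L),\qquad U=V(\cdot-z)\ \mbox{ in }(L,\infty).
\]
Three kinds of behavior as $t\to\infty$ are distinguished:
\begin{itemize}
\item {\bf vanishing}: $h_\infty<\infty$ and $u\to0$ uniformly;
\item {\bf spreading}: $h_\infty=\infty$ and $u\to1$ locally uniformly;
\item {\bf transition}: $h_\infty=\infty$ and $u$ tends locally uniformly to a ground state.
\end{itemize}
The relevant lengths are
\[
L_*:=\frac1{\sqrt{f'(0)}}\arctan\sqrt{-\frac{g'(0)}{f'(0)}},\qquad
L_{**}:=\frac{\pi}{2\sqrt{f'(0)}}>L_*,
\]
and the supremum $L^*$ of those $L$ for which a ground state exists. Put $a(x):=f'(0)$ for $|x|\le L$ and $a(x):=g'(0)$ for $|x|>L$, and let $\psi_\eps\in C^1(\R)$ solve
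\begin{equation}\label{psi}
\psi_\eps''+(a(x)+\eps)\psi_\eps=0,\qquad \psi_\eps(0)=1,\quad \psi_\eps'(0)=0.
\end{equation}
Let $R^*=R^*(L)$ be the first positive zero of $\psi_0$, with $R^*=\infty$ if there is none. When finite, it is the radius $R$ for which the principal Dirichlet eigenvalue of $-d^2/dx^2-a$ in $(-R,R)$ is zero, which is the definition in \cite{SL}.

\begin{thm}\label{thm:main}
Assume {\bf(H)}, fix $h_0>L$ and $\phi\in\mathscr X(h_0)$, and consider \eqref{p} with $u_0=\sigma\phi$, $\sigma>0$. There are numbers $0\le\sigma_*\le\sigma^*<\infty$, with $\sigma_*>0$ if and only if $h_0<R^*(L)$, such that spreading happens for $\sigma>\sigma^*$ and the following hold.
\begin{itemize}
\item[(I)] Let $0<L\le L_*$. Then $\sigma_*>0$, and vanishing happens for $\sigma<\sigma_*$. For $\sigma\in[\sigma_*,\sigma^*]$ transition happens, except that when $L=L_*$ one may instead have
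\begin{equation}\label{slow}
h_\infty=\infty\quad\mbox{and}\quad u\to0\mbox{ uniformly}.
\end{equation}
\item[(II)] Let $L>L_*$. Then vanishing happens for $\sigma\le\sigma_*$, and transition happens for $\sigma\in(\sigma_*,\sigma^*]$. Moreover, $\sigma_*=\sigma^*$ if $L>L^*$, and $\sigma_*=0$ if $L\ge L_{**}$.
\item[(III)] If $L>\max\{L^*,L_{**}\}$, then spreading happens for every $\sigma>0$.
\end{itemize}
\end{thm}

This is the main result of Sun and Lei \cite[Theorem 1.1]{SL}. Their subcases (II)(1) and (II)(3) are the trichotomy in (II), and their subcases (II)(2) and (II)(4) are the dichotomies given by $\sigma_*=\sigma^*$ and by $\sigma_*=0$. The only assertion of that theorem which we do not recover is that transition happens for all $\sigma\in[\sigma_*,\sigma^*]$ when $L=L_*$. That assertion is false.

\begin{thm}\label{thm:example}
For every $\mu>0$ there are $f,g$ satisfying {\bf(H)}, $h_0>L_*$ and $u_0\in\mathscr X(h_0)$ such that the solution of \eqref{p} with $L=L_*$ satisfies \eqref{slow}.
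\end{thm}

Both proofs follow the evolution of $\int_0^{h(t)}(u+1/\mu)\psi\,dx$ for explicit weights $\psi$. Section 2 contains this identity, the comparison principle and the convergence theorem. Theorems \ref{thm:main} and \ref{thm:example} are proved in Sections 3 and 4. Section 5 compares the argument with earlier ones and credits its ingredients.

\section{Some preliminary results}

Set $F(x,s):=f(s)$ for $|x|\le L$ and $F(x,s):=g(s)$ for $|x|>L$ when $s\ge0$, and $F(x,s):=0$ when $s<0$. Let $K$ be a Lipschitz constant of $F$ in $s$. We extend $u$ evenly in $x$, and by zero to $|x|\ge h(t)$. By the matching conditions and interior $L^p$ estimates, $u$ is a $W^{1,2}_{p,loc}$ solution, for every $p<\infty$, of
\begin{equation}\label{eq}
u_t=u_{xx}+F(x,u),\qquad t>0,\ |x|<h(t).
\end{equation}
The difference of two solutions solves a linear equation $w_t=w_{xx}+cw$ with $|c|\le K$. Upper and lower solutions always refer to the differential equation on a given domain, never to the Stefan condition.

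Comparison with the solution of $y'=\max\{f(y),g(y)\}$, $y(0)=1+\|u_0\|_\infty$, and with solutions of $z_t=z_{xx}+Kz$ on $\R$, gives
\begin{gather}
u\le1+\|u_0\|_\infty,\qquad \limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le1,\label{bound}\\
\|u(t+1,\cdot)\|_\infty\le e^K\int_0^\infty u(t,x)\,dx.\label{smooth}
\end{gather}

\subsection{Comparison principle}
One estimate gives both order preservation and continuous dependence.

\begin{lem}\label{lem:comp}
For two solutions $(u_i,h_i)$ of \eqref{p}, the quantity
\[
D(t):=\int_0^\infty(u_1-u_2)^+dx+\frac1\mu(h_1-h_2)^+
\]
satisfies $D(t)\le e^{Kt}D(0)$.
\end{lem}

\begin{proof}
Let $w=u_1-u_2$. Both terms of $D$ are continuous for $t\ge0$ and locally absolutely continuous for $t>0$. For a.e.\ $t$,
\[
\frac d{dt}\int_0^\infty w^+dx\le\int_{\{x\ge0:\,w>0\}}w_{xx}\,dx+K\int_0^\infty w^+dx,
\]
where $w_{xx}$ is the pointwise derivative. Consider a component of $\{x\ge0:w>0\}$, with endpoints $x_1<x_2\le h_1$. Then $w_x(x_1+0)\ge0\ge w_x(x_2-0)$. If the component does not contain $h_2$, the integral of $w_{xx}$ over it is therefore at most $0$. Some component contains $h_2$ exactly when $h_1>h_2$. That component ends at $h_1$, and the integral over it equals
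\[
(u_1)_x(t,h_1-0)-(u_2)_x(t,h_2-0)-w_x(t,x_1)\le-\frac1\mu(h_1'-h_2').
\]
Hence $D'\le KD$ a.e.
\end{proof}

Write $(u^\sigma,h^\sigma)$ for the solution with $u_0=\sigma\phi$, and fix $T>0$. By Lemma \ref{lem:comp}, $h^\sigma(T)$ and $u^\sigma(T,\cdot)\in L^1$ are nondecreasing and continuous in $\sigma$. By \eqref{bound} and interior estimates, the functions $u^\sigma(T,\cdot)$ with $\sigma$ near $\sigma_0$ are equicontinuous on any given compact subset of $[0,h^{\sigma_0}(T))$. So they converge uniformly on it as $\sigma\to\sigma_0$.

\subsection{A weighted mass identity}

\begin{lem}\label{lem:mass}
Let $\psi\in W^{2,\infty}_{loc}(\R)$ be even, and set
$M_\psi(t):=\int_0^{h(t)}(u+1/\mu)\psi\,dx$. Then
\begin{equation}\label{mass}
M_\psi'(t)=\int_0^{h(t)}\big[u\psi''+F(x,u)\psi\big]dx.
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{eq} by $\psi$ and integrate by parts twice. The only boundary term is $u_x\psi|_{x=h}=-h'\psi(h)/\mu$, and it cancels the derivative of $\mu^{-1}\int_0^h\psi$.
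\end{proof}

The main weights are the functions $\psi_\eps$ of \eqref{psi}. For each $\eps>0$ there is $\delta_\eps>0$ such that
\begin{equation}\label{lin}
|F(x,s)-a(x)s|\le\eps s\qquad\mbox{for }0\le s\le\delta_\eps.
\end{equation}
Thus \eqref{mass} gives
\begin{equation}\label{decr}
M_{\psi_\eps}'(t)\le0\quad\mbox{whenever $u(t,\cdot)\le\delta_\eps$ and $\psi_\eps>0$ on }[0,h(t)].
\end{equation}
For small $|\eps|$, put $\omega=\sqrt{f'(0)+\eps}$ and $k=\sqrt{-g'(0)-\eps}$. Then $\psi_\eps=\cos\omega x$ on $[0,L]$, and
\[
\psi_\eps(x)=\cos(\omega L)\cosh k(x-L)-\frac\omega k\sin(\omega L)\sinh k(x-L)\quad\mbox{for }x\ge L.
\]
So $\psi_\eps$ is positive everywhere if and only if $\omega L\le\arctan(k/\omega)$, and $\inf\psi_\eps>0$ if this inequality is strict. In particular,
\begin{gather}
R^*=\infty\iff L\le L_*,\qquad R^*=L_{**}\ \mbox{ if }L\ge L_{**},\label{R}\\
\inf\psi_\eps>0\ \mbox{ for small }\eps>0\ \mbox{ if }L<L_*.\label{inf}
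\end{gather}

\subsection{A general convergence theorem}
We use the classical zero number property of linear equations, due to Angenent \cite{Ang}; see Chen \cite{Chen} for strong solutions.

\begin{lem}\label{lem:zero}
Let $r>0$ be continuous on $(t_1,t_2)$, where $t_2\le\infty$. Let $w$ be continuous for $t_1<t<t_2$, $|x|\le r(t)$, with $w(t,\pm r(t))\ne0$. Suppose that in the interior $w$ belongs to $W^{1,2}_{p,loc}$ for all $p<\infty$ and solves $w_t=w_{xx}+cw$ with $c\in L^\infty$. Then the number of zeros of $w(t,\cdot)$ is finite and nonincreasing in $t$, and it drops across every time at which $w(t,\cdot)$ has a multiple zero.
\end{lem}

The usual statement has constant $r$. It implies this one, since $w\ne0$ near the boundary allows us to freeze $r$ on short time intervals; cf.\ \cite[Lemma 2.1]{Lou}. If $w$ is also even in $x$, every zero at $x=0$ is multiple, and therefore
\begin{equation}\label{center}
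w(t,0)\ne0\quad\mbox{for all $t$ sufficiently close to }t_2.
\end{equation}

\begin{thm}\label{thm:conv}
For every solution of \eqref{p}, either spreading happens, or transition happens, or $u\to0$ uniformly. In particular, vanishing happens if and only if $h_\infty<\infty$.
\end{thm}

\begin{proof}
For $\alpha\ge0$, let $U_\alpha\in C^1(\R)$ solve $U''+F(x,U)=0$, $U(0)=\alpha$, $U'(0)=0$. It is even. If $\alpha>0$ and $U_\alpha$ has a first positive zero, it arrives there with negative slope and is affine afterwards. So it has at most one positive zero, and it changes sign there.

\smallskip
{\bf Step 1.} \emph{$u(t,0)$ converges.}
Let $\alpha>0$ and $w=u-U_\alpha$. Since $h$ is strictly increasing, $w(t,\pm h(t))=-U_\alpha(h(t))\ne0$ for large $t$. By \eqref{center}, $u(t,0)\ne\alpha$ for large $t$. As $\alpha>0$ is arbitrary, the bounded continuous function $u(t,0)$ has a limit. From now on $\alpha$ denotes this limit, and $U:=U_\alpha$.

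\smallskip
{\bf Step 2.} \emph{$u(t,\cdot)\to U$ locally uniformly in $(-h_\infty,h_\infty)$.}
Let $t_n\to\infty$. By interior estimates, a subsequence of $u(t_n+t,x)$ converges locally uniformly in $\R\times(-h_\infty,h_\infty)$ to an even solution $W$ of $W_t=W_{xx}+F(x,W)$ with $W(t,0)\equiv\alpha$. Suppose that $W(0,x_0)\ne U(x_0)$ for some $x_0>0$. Then \eqref{center} applies to $W-U$, with $r\equiv x_0$, on a short time interval. This contradicts $W(t,0)\equiv U(0)$. Hence $W(0,\cdot)=U$, as required. By \eqref{bound}, $0\le U\le1$ in $[0,h_\infty)$.

\smallskip
{\bf Step 3.} \emph{If $h_\infty<\infty$, then $\alpha=0$.}
In this case $M_\psi$ is bounded, and by \eqref{mass} and dominated convergence,
\[
M_\psi'(t)\to\int_0^{h_\infty}(U\psi''-U''\psi)\,dx=(U\psi'-U'\psi)(h_\infty).
\]
This limit must be zero. The weights $\psi=1$ and $\psi=x^2$ give $U'(h_\infty)=U(h_\infty)=0$, so $U\equiv0$.

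In particular, spreading happens if $\alpha=1$. Assume henceforth that $\alpha<1$.

\smallskip
{\bf Step 4.} \emph{There is $t_0$ such that $u(t,\cdot)$ is nonincreasing on $[h(t_0),\infty)$ for $t\ge t_0$.}
On $[0,L]$ we have $U''=-f(U)\le0$, so $U\le\alpha<1$. Choose $t_0>0$ such that $u<1$ on $[-L,L]$ for $t\ge t_0$. Then $F(x,u)\ge g(u)$ for $t\ge t_0$ and all $x$. Given $\xi\in[h(t_0),h_\infty)$, consider the region $\{\xi<x<h(t)\}$, in which $t>t_0$. There $u$ solves $v_t=v_{xx}+g(v)$, and $u(t,2\xi-x)$ is a positive upper solution. The two agree at $x=\xi$, and $u=0$ at $x=h(t)$. Hence
\[
u(t,x)\le u(t,2\xi-x)\qquad\mbox{for }\xi\le x\le h(t).
\]
The claim follows by taking for $\xi$ the midpoint of any two points of $[h(t_0),h(t)]$.

\smallskip
{\bf Step 5.} \emph{Identification of the limit.}
If $\alpha=0$, then $u\to0$ uniformly on $[0,h(t_0)]$ by Step 2, and so on $[0,\infty)$ by Step 4.

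Let $0<\alpha<1$. Then $h_\infty=\infty$, and $U>0$ because it does not change sign. Also $U'(L)=-\int_0^Lf(U)<0$. By Step 4, $U$ is nonincreasing for large $x$. Its limit $m$ is a zero of $g$, and
\[
\tfrac12(U')^2+G(U)=G(m)\qquad\mbox{on }[L,\infty).
\]
If $m=1$, then $U=1$ for large $x$, hence everywhere, which is false. If $m=\theta$, then $U'(L)=0$ because $G(\theta)=\min_{[0,1]}G$, which is also false. So $m=0$, and $(U,U')$ lies on the orbit of $V$ for $x\ge L$. Thus $U$ is a ground state.
\end{proof}

\section{A connected protection zone: proof of Theorem \ref{thm:main}}

\subsection{Sufficient conditions for spreading}
Fix $\beta\in(\theta^*,1)$. Since $g(\beta)>0$ and $G<G(\beta)$ on $[0,\beta)$, the even solution of $v''+g(v)=0$, $v(0)=\beta$, decreases to $0$ at some finite $l>0$. Put $I:=[L,L+2l]$.

\begin{lem}\label{lem:spread}
Spreading happens if and only if $u(T,\cdot)>\beta$ on $I$ for some $T>0$.
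\end{lem}

\begin{proof}
Necessity is clear. Conversely, comparison with the stationary solution $v(\cdot-L-l)$ on $I$ gives $u(t,L+l)\ge\beta>\max V$ for $t\ge T$. This excludes the other two cases of Theorem \ref{thm:conv}.
\end{proof}

\begin{lem}\label{lem:large}
Spreading happens for $u_0=\sigma\phi$ when $\sigma$ is large.
\end{lem}

\begin{proof}
For $\psi=\cosh(\sqrt Kx)$, \eqref{mass} gives $M_\psi'=\int_0^h(Ku+F)\psi\ge0$. If $h^\sigma_\infty<\infty$, then $u^\sigma\to0$ uniformly, and so
\[
\frac1\mu\int_0^{h^\sigma_\infty}\psi=\lim_{t\to\infty}M_\psi(t)\ge M_\psi(0)\ge\sigma\int_0^{h_0}\phi.
\]
Thus $h_\infty^\sigma\to\infty$ as $\sigma\to\infty$, and we can fix $\sigma,T>0$ with $h^\sigma(T)>L+2l$.

For $\lambda\ge1$, the function $w=\lambda e^{-2Kt}u^\sigma$ satisfies
\[
w_t-w_{xx}\le-Kw\le F(x,w)\qquad\mbox{for }|x|<h^\sigma(t),
\]
and it vanishes at $|x|=h^\sigma(t)$. Since $h^{\lambda\sigma}\ge h^\sigma$, the maximum principle gives $u^{\lambda\sigma}\ge w$. For large $\lambda$ we have $w(T,\cdot)>\beta$ on $I$, and Lemma \ref{lem:spread} applies.
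\end{proof}

\subsection{Sufficient conditions for vanishing}

\begin{lem}\label{lem:small}
For each $r\in(0,R^*)$ there is $\eta(r)>0$ such that vanishing happens whenever $h(T)\le r$ and $u(T,\cdot)\le\eta(r)$ for some $T\ge0$.
\end{lem}

\begin{proof}
Fix $R\in(r,R^*)$, and then $\eps>0$ such that $\psi:=\psi_\eps>0$ on $[0,R]$. Choose $\kappa>0$, and then $\eta>0$, so that
\[
\eta\le\kappa\psi\le\delta_\eps\ \mbox{ on }[0,R],\qquad \mu\eta\int_0^r\psi<\int_r^R\psi.
\]
By \eqref{lin}, $\kappa\psi$ is a stationary upper solution on $[-R,R]$. So, as long as $t\ge T$ and $h(t)\le R$, we have $u\le\delta_\eps$, and \eqref{decr} gives
\[
\int_0^{h(t)}\psi\le\mu M_\psi(t)\le\mu M_\psi(T)\le(1+\mu\eta)\int_0^r\psi<\int_0^R\psi.
\]
Hence $h$ never reaches $R$, and vanishing happens by Theorem \ref{thm:conv}.
\end{proof}

\begin{lem}\label{lem:decay}
If $u\to0$ uniformly, then $h_\infty\le R^*$. If in addition $L\ne L_*$, then vanishing happens.
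\end{lem}

\begin{proof}
Suppose that $h(T)>R^*$ for some $T>0$. Since $\psi_0$ changes sign at $R^*$, for small $\eps>0$ the function $\psi_{-\eps}$ has a first positive zero $R<h(T)$. For small $\kappa>0$, $\kappa\psi_{-\eps}$ lies below $u(T,\cdot)$ on $[-R,R]$, and it is a stationary lower solution there by \eqref{lin}. Then $u(t,0)\ge\kappa$ for $t\ge T$, a contradiction. So $h_\infty\le R^*$.

If $L>L_*$, then $R^*<\infty$ by \eqref{R}. If $L<L_*$, take $\eps$ as in \eqref{inf}. By \eqref{decr}, $M_{\psi_\eps}$ is eventually nonincreasing. Since $h\inf\psi_\eps\le\mu M_{\psi_\eps}$, we again have $h_\infty<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Sigma_0$ and $\Sigma_1$ be the sets of $\sigma>0$ for which vanishing and spreading happen, respectively. We use the monotonicity and continuity in $\sigma$ recorded after Lemma \ref{lem:comp}.

The condition in Lemma \ref{lem:spread} persists when $\sigma$ is increased or slightly decreased. Together with Lemma \ref{lem:large}, this gives $\Sigma_1=(\sigma^*,\infty)$ for some $\sigma^*\in[0,\infty)$.

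The set $\Sigma_0=\{\sigma:h^\sigma_\infty<\infty\}$ is either empty or an interval with left endpoint $0$. Let $\sigma_*\le\sigma^*$ be its supremum, with $\sigma_*=0$ if it is empty. If $h_0<R^*$, Lemma \ref{lem:small} with $T=0$ gives $\sigma_*>0$. If $h_0\ge R^*$, then $h^\sigma_\infty>R^*$ for all $\sigma$, and Lemma \ref{lem:decay} gives $\sigma_*=0$.

By Theorem \ref{thm:conv} and Lemma \ref{lem:decay}, every $\sigma\notin\Sigma_0\cup\Sigma_1$ leads to transition or, only when $L=L_*$, to \eqref{slow}. It remains to decide whether $\sigma_*\in\Sigma_0$.

\smallskip
(I) Let $L\le L_*$. Then $R^*=\infty$, so $\sigma_*>0$. Given $\sigma_0\in\Sigma_0$, put $r=h_\infty^{\sigma_0}+1$. For a fixed large $T$, the inequalities
\[
h^\sigma(T+1)<r,\qquad e^K\int_0^\infty u^\sigma(T,x)\,dx<\eta(r)
\]
hold at $\sigma=\sigma_0$, and hence for all nearby $\sigma$. By \eqref{smooth} and Lemma \ref{lem:small}, these $\sigma$ belong to $\Sigma_0$. So $\Sigma_0$ is open, and $\Sigma_0=(0,\sigma_*)$.

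\smallskip
(II) Let $L>L_*$. Then $R^*<\infty$, and by Lemma \ref{lem:decay},
\[
\Sigma_0=\{\sigma>0:\ h^\sigma(t)\le R^*\mbox{ for all }t>0\}.
\]
This set is closed in $(0,\infty)$, so $\Sigma_0=(0,\sigma_*]$. If $L>L^*$, there is no ground state, so the transition interval $(\sigma_*,\sigma^*]$ is empty. If $L\ge L_{**}$, then $h_0>L\ge R^*$ by \eqref{R}, so $\sigma_*=0$.

\smallskip
(III) In this case (II) gives $\sigma^*=\sigma_*=0$. \qed

\section{A critical protection zone: proof of Theorem \ref{thm:example}}

The functions
\[
f(s)=\min\{s,\,1-s\},\qquad g(s)=\min\Big\{\Big|s-\frac18\Big|-\frac18,\ \frac{1-s}2\Big\}
\]
satisfy {\bf(H)}, with $\theta=1/4$ and $\int_0^1g=5/64$. (Their corners play no role; what matters is linearity near $0$.) For $L=L_*=\pi/4$, the function $\psi:=\psi_0$ equals $\cos x$ on $[0,L]$ and $e^{L-x}/\sqrt2$ on $[L,\infty)$. In particular, it is integrable.

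Choose $h_0>L$ with $\int_{h_0}^\infty\psi\le\frac\mu{16}\int_0^L\psi$. Then choose $\phi\in\mathscr X(h_0)$ with $\phi=1/16$ on $[0,L]$ and $\phi\le\psi/8$ on $[0,h_0]$. For a suitable $\sigma\in(0,1]$, the datum $u_0=\sigma\phi$ satisfies
\[
\mu\int_0^{h_0}u_0\psi=\int_{h_0}^\infty\psi .
\]
Since $F(x,s)=a(x)s$ for $0\le s\le1/8$, the function $\psi/8$ is a stationary solution. Hence $u\le\psi/8\le1/8$ for all time, and $M_\psi$ is constant by \eqref{mass}. This means that
\[
\mu\int_0^{h(t)}u(t,x)\psi(x)\,dx=\int_{h(t)}^\infty\psi(x)\,dx\qquad\mbox{for all }t\ge0.
\]
Under vanishing, the left side would tend to zero and the right side to a positive number. Under spreading or transition, the reverse would occur. By Theorem \ref{thm:conv}, only \eqref{slow} remains. \qed

\section{Discussion}

\subsection{Comparison with the earlier proof}
In \cite{SL}, as in \cite{DPS}, convergence is obtained from an adaptation of the theory of \cite{DM,DuLou}, which is only sketched, and from a list of all stationary solutions. Theorem \ref{thm:conv} is proved here in full from linear theory, and only the actual limit has to be identified. The reflection is made after convergence, because {\bf(H)} orders $f$ and $g$ only below $1$.

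For large data, \cite{SL} builds a self-similar lower solution with a moving front from an auxiliary eigenvalue problem. For small data it couples two upper solutions, one of them on a moving strip. It also uses principal eigenvalues on the whole line and estimates up to the free boundary. Here these are replaced by \eqref{mass} with the weights $1$, $x^2$, $\cosh(\sqrt Kx)$ and $\psi_\eps$. Comparison and continuous dependence, which are used there without a written proof, both follow from Lemma \ref{lem:comp}.

The proof of part (I) in \cite{SL} does not consider the possibility \eqref{slow}. Lemma \ref{lem:decay} supplies the missing step for $L<L_*$, and Theorem \ref{thm:example} shows that it cannot be supplied for $L=L_*$. The further theorems of \cite{SL}, on the spreading speed and on a separated zone, are not treated here.

\subsection{Sources of the ideas}
Moment identities are classical for the Stefan problem, and the case $\psi=1$ of \eqref{mass} is used in \cite{DuLin} to obtain a spreading criterion. Lemma \ref{lem:comp} is the familiar $L^1$ contraction for the enthalpy, with a reaction term added. Steps 1 and 2 of Theorem \ref{thm:conv} follow the method of Matano \cite{M}, and the reflection in Step 4 comes from \cite{DM,DuLou}. Lemma \ref{lem:spread}, the lower solution in Lemma \ref{lem:decay}, and the use of the sets $\Sigma_0,\Sigma_1$ are as in \cite{DuLou,DPS,SL}. Solutions that decay while the front escapes were found by Fila and Souplet \cite{FS} for the Stefan problem with reaction $u^p$.

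\end{document}
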